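\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp estimates for the motion of possibly degenerate solitons in the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider solitons of width $\eps$ for the equation
\[
ih\,\partial_t\psi=-\frac{h^2}{2}\Delta\psi+\frac{h^2}{2}W_\eps'(\psi)+V(x)\psi .
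\]
The main result (Theorem \ref{main}) is that they obey Newton's law, with explicit errors, even if the ground state is degenerate or not unique. For $h=1$ it strengthens a theorem of Benci, Ghimenti and Micheletti, giving the optimal rate of convergence and the optimal range of energies. It also covers the semiclassical case $h=\eps$, where reaching macroscopic times had required a spectral assumption. A second theorem allows potentials that are singular or unbounded away from the classical orbit.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{soliton} is a localized wave that keeps its shape and responds to external forces like a point mass. We want to measure how accurately it does so for the nonlinear Schr\"odinger equation (NSE)
\begin{equation}\label{nse}
ih\,\partial_t\psi=-\frac{h^2}{2}\Delta\psi+\frac{h^2}{2}W_\eps'(\psi)+V(x)\psi ,\qquad x\in\R^N .
\end{equation}
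Here $h$ is Planck's constant and $\eps$ is the width of the soliton. The choice $h=1$ is the strongly nonlinear problem of Benci, Ghimenti and Micheletti \cite{BGM}, and $h=\eps$ is the semiclassical problem. In both cases one splits the solution as $\psi=\Psi+\varphi$, where the soliton $\Psi$ lives in a small ball around a point $q(t)$ and $\varphi$ is a weak wave. The aim is to show that $\ddot q\approx-\nabla V(q)$.

The semiclassical problem has been treated in two ways. Bronski and Jerrard \cite{BJ} and Keraani \cite{Ke} combine conservation laws with Weinstein's coercivity estimate \cite{We}. The papers \cite{FTY,FGJS,JFGS,HZ,DV} project the flow on the manifold of solitons. Both methods need a nondegenerate ground state. In the recent work of Ardila and Carles \cite{AC} on the cubic--quintic equation, a spectral condition gives $O(\eps^2)$ estimates on every bounded time interval. With variational information alone they obtain an interval that may shrink to a point as $\eps\to0$, and they note the same limitation in earlier work. Bonanno \cite{Bo} needs no nondegeneracy, but for $h=\eps$ his bound on the relative $L^2$ error is of order $|t|/\eps$. The papers \cite{BGM0,BGM} also avoid nondegeneracy. They require $\eps/h\to0$, and the errors in \cite[Theorem 1]{BGM} tend to zero with no rate, one of them only as a distribution.

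In this paper the ground state is only assumed to minimize the energy. We obtain three improvements.
\begin{itemize}
\item Let $h=1$ and let the energy exceed that of the ground state by at most $M\ge1$. Newton's equations then hold with error $O(\eps M)$, uniformly in time, and this is optimal. So the bounded $M$ of \cite{BGM} can be replaced by $M=o(1/\eps)$, and by nothing larger.
\item The same theorem holds for all $\eps\le h\le1$. For $h=\eps$ it reaches logarithmic times with accuracy $O(\eps^2)$, and it admits small $H^1$ perturbations whose size does not depend on $\eps$.
\item On bounded time intervals it is enough that $V$ be bounded below and smooth near the classical orbit, for all widths $\eps\ll\sqrt h$.
\end{itemize}
The point is that Newton's law does not require a bound on the distance from the ground states. It requires a bound on the \emph{tail} of the solution, and the tail is always bounded linearly by the excess of energy (Lemma \ref{tail}). We prove this by combining the binding argument of concentration--compactness \cite{Li,BBGM} with Widman's hole-filling device \cite{Wi}. The use of the energy in a moving frame comes from \cite{BJ,FTY,Ke}. The proof of optimality adapts monotonicity formulas from \cite{Gr,MMT}.

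\subsection{Notations}

We write $\|\cdot\|$ for the $L^2$ norm and $\dist$ for the distance in $H^1=H^1(\R^N;\mathbb C)$, $N\ge1$. We fix a smooth radial function $\chi$ with $0\le\chi\le1$, equal to $1$ on $B(0,1/2)$ and supported in $B(0,1)$. We set
\begin{gather*}
J(u)=\int\Big(\tfrac12|\nabla u|^2+W(|u|)\Big),\qquad c_0=\inf_{\|u\|=1}J(u),\\
\Gamma=\{U\in H^1:\|U\|=1,\ J(U)=c_0\},\qquad \Gamma_0=\Big\{U\in\Gamma:\int y|U|^2dy=0\Big\},\\
\theta=\eps/h,\qquad r=\eps\log^2\eps,\\
\rho=|\psi|^2,\qquad j=h\im(\bar\psi\nabla\psi),\qquad P=\int j .
\end{gather*}
Quotients by $\rho$ are set to $0$ where $\rho=0$. The constants $C,c>0$ never depend on $\eps$, $h$ or the solution.

\subsection{Statement of the problem}

As in \cite{BGM}, the nonlinearity is
\[
W_\eps(s)=\eps^{-N-2}W(\eps^{N/2}s),\qquad W_\eps'(\psi)=W_\eps'(|\psi|)\,\psi/|\psi| .
\]
The mass of the particle has been set to $1$ by rescaling $t$, $W$ and $V$. For $U\in\Gamma$ and $U_\eps=\eps^{-N/2}U(\cdot/\eps)$, the datum
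\begin{equation}\label{pure}
\psi(0,x)=U_\eps(x-\bar q)\,e^{i\bar p\cdot x/h}
\end{equation}
is a soliton at $\bar q$ with momentum $\bar p$.

By a \emph{solution} we mean a distributional solution $\psi\in C_tH^1_x$ of (\ref{nse}) such that $\|\psi(t)\|=1$, $W_\eps'(\psi)\in L^2_{loc}(dt\,dx)$, $V\rho(t)\in L^1$, and the energy
\[
E=\int\Big(\frac{h^2}{2}|\nabla\psi|^2+h^2W_\eps(|\psi|)+V\rho\Big)
\]
is constant. An observer at $x_0$ with momentum $\xi$ sees the profile
\[
\psi^{x_0,\xi}(y)=\eps^{N/2}e^{-i\theta\xi\cdot y}\,\psi(x_0+\eps y).
\]
We define
\begin{equation}\label{excess}
\cE(\psi,\xi)=\theta^{-2}\big(J(\psi^{x_0,\xi})-c_0\big)\ge0,\qquad \delta(t)=\theta^2\,\cE(\psi(t),P(t)).
\end{equation}
These quantities do not depend on $x_0$. We call $\delta$ the \emph{excess}. It vanishes for the datum (\ref{pure}).

\subsection{The main results}

We use the following hypotheses.

\begin{description}
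\item[(i)] $W\in C^2([0,\infty))$ satisfies $W(0)=W'(0)=0$ and
\[
|W''(s)|\le C(s^{a-2}+s^{b-2}),\qquad 2<a\le b<\infty,\quad b\le2^* ,
\]
where $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ otherwise. For large $s$, $W(s)\ge-Cs^\nu$ with $2<\nu<2+4/N$. Finally, $c_0<0$.
\item[(ii)] $V\ge0$ is bounded, and $\nabla V$ is bounded and Lipschitz. We put $\alpha=2$ if $\nabla^2V$ is also Lipschitz, and $\alpha=1$ otherwise.
\end{description}

\begin{theorem}\label{main}
Assume (i) and (ii). There are $\eps_*,\delta_*,C>0$ and a function $\omega$, with $\omega(s)\to0$ as $s\to0$, for which the following holds. Let $\eps\le\eps_*$ and $\eps\le h\le1$. Let $\psi$ be a solution on $\R$ with $\delta(0)<\delta_*$, and let $I\ni0$ be the largest interval on which $\delta<\delta_*$. Then there is $q\in C^1(I;\R^N)$ such that
\[
\psi=\Psi+\varphi,\qquad \Psi(t,x)=\chi\Big(\frac{x-q(t)}{r}\Big)\psi(t,x),
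\]
and
\begin{equation}\label{newton}
\dot q=P+K,\qquad \dot P=-\nabla V(q)+H ,
\end{equation}
with the following estimates at every $t\in I$.
\begin{itemize}
\item[(a)] The \textbf{errors} satisfy
\[
|K|\le C(\delta/\theta+\eps^3),\qquad |H|\le C(\delta+\eps^\alpha).
\]
\item[(b)] The point $q$ is the \textbf{barycenter} of $|\Psi|^2$. The \textbf{mass} $m=\|\Psi\|^2$ and the \textbf{momentum} $p=h\im\int\bar\Psi\nabla\Psi$ of the soliton satisfy
\[
1-m+\|\varphi\|^2\le C(\delta+\eps^4),\qquad |p-mP|\le C(\delta/\theta+\eps^3).
\]
\item[(c)] The \textbf{profile} satisfies
\[
\dist(\psi^{q,P},\Gamma)\le\omega(\delta),\qquad \dist(\psi^{q,P},\Gamma_0)\le\omega(\eps+\delta\log^2\eps).
\]
\item[(d)] The \textbf{excess} satisfies
\[
\sqrt{\delta(t)}+\eps\le\big(\sqrt{\delta(0)}+\eps\big)e^{C\theta|t|}.
\]
\end{itemize}
In particular, $I$ contains every $t$ for which the right side in (d) is less than $\sqrt{\delta_*}$.
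\end{theorem}

From now on $(\fq,\fp)$ denotes a solution of $\dot\fq=\fp$, $\dot\fp=-\nabla V(\fq)$.

\begin{cor}\label{orbit}
In Theorem \ref{main}, let $(\fq,\fp)(0)=(q,P)(0)$. Then, for $t\in I$,
\[
|q(t)-\fq(t)|+|P(t)-\fp(t)|\le C\big(\delta(0)/\theta+\eps^\alpha\big)e^{C|t|}.
\]
\end{cor}

The next corollary is the setting of \cite{BGM}.

\begin{cor}\label{strong}
Assume (i) and (ii), and let $h=1$, $\eps\le\eps_*$. Let $\psi$ be a solution on $\R$ with $E\le c_0/\eps^2+M$, where $1\le M<\delta_*/\eps^2$. Then $I=\R$, and for all $t$
\begin{gather*}
\delta\le\eps^2M,\qquad |K|+|H|+|p-P|\le C\eps M,\\
\Big|\frac{d}{dt}\Big(\frac12|P|^2+V(q)\Big)\Big|\le C\eps M .
\end{gather*}
If $(\fq,\fp)(0)=(q,p)(0)$, then $|q-\fq|+|p-\fp|\le C\eps Me^{C|t|}$.
\end{cor}

Thus, for bounded $M$, the mechanical energy is conserved up to $o(1)$ for times $o(1/\eps)$. The pressure force of \cite{BGM} corresponds here to $\frac{d}{dt}(p-P)$. Its integral over any time interval, however long, is $O(\eps M)$. The rate $\eps M$ cannot be improved:

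\begin{theorem}\label{sharp}
Assume (i) with $b<2^*$, and let $h=1$, $V=0$. There is $c>0$ such that, for all small $\eps$ and all $M\in[1,1/\eps]$, some solution satisfies $E\le c_0/\eps^2+M$, $p(0)=P$ and
\[
|q(1)-q(0)-P|\ge c\,\eps M .
\]
\end{theorem}

Here $q(0)+tP$ is the classical orbit. So for $M=1/\eps$ the convergence to it fails.

Our last result replaces (ii) by a local condition.
\begin{description}
\item[(iii)] $V\in L^1_{loc}$, and for some $\ell\in(0,1]$ it is of class $C^3$ near the closed $\ell$-neighbourhood of an arc $\fq([0,T])$ of a classical orbit. Either $V$ is bounded below, or $h=1$ and $V_-\in L^s+L^\infty$ with $s>\max(1,N/2)$.
\end{description}
We measure the distance from the classical particle by
\[
d(t)=\sup_{\|f\|_{C^2}\le1}\Big\{\Big|\int f\rho-f(\fq)\Big|+\Big|\int fj-f(\fq)\fp\Big|\Big\}.
\]

\begin{theorem}\label{local}
Assume (i) and (iii). There are $\eta_*,C>0$ with the following property. Let $\eps,h\in(0,1]$, let $\psi$ be a solution on $[0,T]$, and put
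\[
\eta=\eps^2+d(0)+\cE(\psi(0),\fp(0))+\int_{|x-\fq(0)|>\ell/2}V_+\,\rho(0).
\]
If $(1+\theta^2)\eta\le\eta_*$, then
\[
d(t)+\cE(\psi(t),\fp(t))\le C\eta\qquad\text{for }0\le t\le T .
\]
If moreover $\eta=O(\eps^2)$ and $\eps^2/h\to0$, then $\dist(\psi^{\fq,\fp},\Gamma_0)\to0$ uniformly on $[0,T]$.
\end{theorem}

We add some comments on the hypotheses and on related results.

\begin{rem}\rm
One always has $c_0\le0$. If $c_0=0$, there are minimizing sequences that spread to zero, so no energy bound can force concentration. The condition $c_0<0$ is therefore needed in \cite{BGM} as well. When there are several ground states, the one close to the profile in (c) may depend on $t$ and $\eps$.
\end{rem}

\begin{rem}\rm
Solutions in our sense exist globally in the usual situations. If $b<2^*$ and (ii) holds, this is so for all normalized $H^1$ data, the condition on $W_\eps'(\psi)$ following from the Strichartz estimates. It is so for $H^2$ data if $b<2^*$ and $V\in L^s+L^\infty$ with $s\ge2$, $s>N/2$. For both facts see \cite[Chapters 4--6]{Ca}. For the cubic--quintic equation in $\R^3$, with $V$ smooth, subquadratic and bounded below, the solutions of \cite{AC} lie in $C_tH^1_x\cap L^6_{t,loc}L^{18}_x\subset L^{10}_{loc}$, so they also qualify.
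\end{rem}

\begin{rem}\rm
Ground states decay exponentially by Lemma \ref{tail}. Hence the datum (\ref{pure}), with $U\in\Gamma_0$ and $(\bar q,\bar p)=(\fq,\fp)(0)$, has $\eta=O(\eps^2)$ whenever $V$ is the sum of a function in $L^s$, $s>\max(1,N/2)$, and a function of polynomial growth.

Theorem \ref{local} therefore extends the qualitative theorem of \cite{AC} to the whole interval $[0,T]$, with the soliton centered on the classical orbit. It gives their $O(\eps^2)$ concentration of mass and momentum for every minimizer with negative energy, without the slope condition or uniqueness. It covers the repulsive Coulomb potential in $\R^3$ for $h=\eps$, and Kepler orbits around an attracting center for $h=1$. By comparison, \cite{BGS} treats pure powers and $V\sim|x|^{-\beta}$ with $\beta<1$, for data whose velocity and potential energy vanish as high powers of $\eps$. The range $\eps^2\ll h$ ends at the scale of coherent states, where $\nabla^2V$ enters the equation for the profile at leading order \cite{CF}.
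\end{rem}

\begin{rem}\rm
Let $h=\eps$, and perturb $U$ in (\ref{pure}) by a small amount $\beta$ in $H^1$, keeping its $L^2$ norm. Then $\delta(0)=O(\beta^2)$. Corollary \ref{orbit} gives the error $C(\beta^2+\eps^\alpha)e^{C|t|}$ for $|t|\le c\,|\log(\beta+\eps)|$, with no relation between $\beta$ and $\eps$. In these units \cite{FGJS} reaches $|t|\le c\eps/(\eps+\beta^2)$, and \cite{DV} reaches logarithmic times when $\beta\le\eps^{\kappa}$, $\kappa>1/2$.

Spectral assumptions do give information that we do not obtain. They yield a rate in (c), as in \cite{Ke,HZ,AC}. For small Schwartz potentials in $\R^3$ they yield conservation of the mechanical energy for much longer times \cite{BM}.
\end{rem}

\section{The exact dynamics}

This section contains identities, which hold for all values of $\eps$ and $h$.

\subsection{Balance laws and energy}

Put $\Pi(s)=\frac12sW'(s)-W(s)$, and define $\Pi_\eps$ from $W_\eps$ in the same way. Let $\phi(t,x)$ be $C^1$ in $t$ and smooth in $x$, with compact support in a region where $V$ is Lipschitz. Then
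\begin{align}
\frac{d}{dt}\int\phi\rho&=\int\big(\partial_t\phi\,\rho+\nabla\phi\cdot j\big),\label{mass}\\
\frac{d}{dt}\int\phi j&=\int\big(\partial_t\phi\,j-\phi\rho\nabla V\big)\notag\\
&\quad+h^2\int\Big(\re\big((\nabla\phi\cdot\nabla\bar\psi)\nabla\psi\big)+\Pi_\eps(|\psi|)\nabla\phi-\tfrac14\rho\nabla\Delta\phi\Big).\label{mom}
\end{align}
For smooth $\psi$ this is the usual computation. In general, mollify (\ref{nse}) in $x$. After an integration by parts, the term $f=\frac{h^2}{2}W_\eps'(\psi)+V\psi$ enters only through the products $\bar f\psi$ and $\bar f\nabla\psi$. These pass to the limit because $f\in L^2_{loc}$, and the chain rule gives (\ref{mass}) and (\ref{mom}). Under (ii), a cutoff argument extends both identities to bounded $\phi$ with bounded derivatives. Only first derivatives are needed in (\ref{mass}).

A change of variables in (\ref{excess}) gives
\[
\cE(\psi,\xi)=\frac12\|(h\nabla-i\xi)\psi\|^2+h^2\int W_\eps(|\psi|)-\theta^{-2}c_0 .
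\]
Expanding the square, we get
\begin{equation}\label{split}
E=\theta^{-2}c_0+\cE(\psi,\xi)+\xi\cdot(P-\xi)+\frac12|\xi|^2+\int V\rho .
\end{equation}
Every $u\in H^1$ satisfies
\begin{equation}\label{polar}
J(u)=J(|u|)+\frac12\int\frac{|\im(\bar u\nabla u)|^2}{|u|^2}.
\end{equation}
We apply this to $u=\psi^{x_0,\xi}$ and use $J(|u|)\ge c_0$. The result is
\begin{equation}\label{kin}
\int\frac{|j-\xi\rho|^2}{\rho}\le2\,\cE(\psi,\xi).
\end{equation}

\subsection{The center of the soliton}

Let $\Phi(x)=x\,\chi^2(x/r)$. Then $|\Phi(x)|\le\min(|x|,r)$ and $|D\Phi|\le C$, and $\Phi(x)=x$ on $B(0,r/2)$.

\begin{definition}\label{center}
A point $q$ is a \emph{center} of $\psi$ if
\[
G(q):=\int\Phi(x-q)\rho\,dx=0\qquad\text{and}\qquad\int_{B(q,r/8)}\rho>\frac12 .
\]
\end{definition}

The first condition says that $q$ is the barycenter of $|\Psi|^2$, where $\Psi=\chi((\cdot-q)/r)\psi$. Existence and uniqueness are proved in Section \ref{sec-center}.

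\subsection{The equations of motion}

\begin{lemma}\label{exact}
Assume (ii). Let $q(t)$ be a $C^1$ curve of centers, and put $w=j-P\rho$. Then
\begin{gather}
\Big(\int D\Phi(x-q)\rho\Big)(\dot q-P)=\int\big(D\Phi(x-q)-\Id\big)w,\label{qdot}\\
\dot P=-\int\nabla V\rho,\qquad \dot\delta=-\theta^2\int\big(\nabla V(x)-\nabla V(q)\big)\cdot w .\label{pdot}
\end{gather}
\end{lemma}

\textbf{Proof.} Differentiating $G(q)=0$ by means of (\ref{mass}), we find
\begin{equation}\label{Gdot}
\int D\Phi(x-q)(j-\rho\dot q)=0 .
\end{equation}
Since $\int w=0$, this is (\ref{qdot}). The formula for $\dot P$ is (\ref{mom}) with $\phi=1$. By (\ref{split}) with $\xi=P$, and (\ref{mass}) with $\phi=V$,
\[
\theta^{-2}\dot\delta=-P\cdot\dot P-\int\nabla V\cdot j=-\int\nabla V\cdot w .
\]
We may subtract the constant $\nabla V(q)$ because $\int w=0$. $\square$

\section{The limit dynamics}

We now estimate the right sides in Lemma \ref{exact} and prove Theorem \ref{main}.

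\subsection{Analysis of the tail}

By (i), $|W(s)|+|\Pi(s)|\le C(s^a+s^b)$. Moreover, for every $\kappa>0$,
\begin{equation}\label{Wlow}
W(s)\ge-\kappa s^2-C_\kappa s^\nu,\qquad W(s)\ge-\kappa s^2-C_\kappa s^{2+4/N}.
\end{equation}
The first inequality and the Gagliardo--Nirenberg inequality show that $c_0>-\infty$. They also show that $\{\|u\|=1,\ J(u)\le0\}$ is bounded in $H^1$. Put
\[
\tilde J(v)=J(v)-c_0\|v\|^2 .
\]

\begin{lemma}\label{binding}
If $v\in H^1$ and $\|v\|\le1$, then $\tilde J(v)\ge c\,(1-\|v\|^2)\|v\|_{H^1}^2$.
\end{lemma}

\textbf{Proof.} We may assume $\lambda=\|v\|^2>0$. The function $v(\lambda^{1/N}y)$ has norm one, so
\[
\lambda c_0\le\tfrac12\lambda^{2/N}\|\nabla v\|^2+\int W(|v|).
\]
Hence
\[
\tilde J(v)\ge\tfrac12(1-\lambda^{2/N})\|\nabla v\|^2\ge\tfrac1{2N}(1-\lambda)\|\nabla v\|^2 .
\]
Next use (\ref{Wlow}) with $\kappa=|c_0|/2$, together with $\int|v|^{2+4/N}\le C\lambda^{2/N}\|\nabla v\|^2$. This gives $\frac12|c_0|\lambda\le\tilde J(v)+C\|\nabla v\|^2$. Multiplying by $1-\lambda$ and using the previous bound, we get $(1-\lambda)\lambda\le C\tilde J(v)$. $\square$

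\begin{lemma}\label{tail}
There are $\mu_0,\gamma,C>0$ with the following property. Let $\|u\|=1$ and $\delta:=J(u)-c_0\le|c_0|/2$. Then there is a point $z$ with $\int_{B(z,1)}|u|^2\ge\mu_0$. For every such $z$ and every $R\ge0$,
\begin{gather}
e(R):=\int_{|y-z|>R}\big(|\nabla u|^2+|u|^2\big)\le C\big(\delta+e^{-\gamma R}\big),\label{tail1}\\
\int_{|y-z|>R+1}|\Pi(|u|)|\le C\,e(R)^{a/2}\le C\,e(R).\label{tail2}
\end{gather}
\end{lemma}

\textbf{Proof.} We know that $\|u\|_{H^1}\le C$. Since $J(u)\le c_0/2$, inequality (\ref{Wlow}) with $\kappa=|c_0|/4$ gives $\int|u|^{2+4/N}\ge c$. Tile $\R^N$ by cubes $Q$ of diameter one, and sum the inequalities
\[
\int_Q|u|^{2+4/N}\le C\|u\|_{L^2(Q)}^{4/N}\|u\|_{H^1(Q)}^2 .
\]
It follows that some cube carries mass at least $\mu_0>0$. This gives $z$.

Choose smooth real functions with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\le C$, such that $\chi_1=1$ on $B(z,R+1)$ and $\chi_2=1$ outside $B(z,R+2)$. Let $A$ be the annulus between these balls. We have
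\[
|\nabla(\chi_1u)|^2+|\nabla(\chi_2u)|^2=|\nabla u|^2+\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)|u|^2 ,
\]
and $W(|\chi_1u|)+W(|\chi_2u|)=W(|u|)$ outside $A$. Therefore
\[
\tilde J(\chi_1u)+\tilde J(\chi_2u)\le\delta+C\int_A\big(|u|^2+|u|^b\big).
\]
Take a cutoff equal to $1$ on $A$ and supported in $\{R<|y-z|<R+3\}$, and apply the Sobolev inequality to its product with $u$. As $\|u\|_{H^1}\le C$ and $b>2$, the last integral is at most $C(e(R)-e(R+3))$.

On the other hand, $\|\chi_2u\|^2\le1-\mu_0$. Lemma \ref{binding} gives $\tilde J(\chi_1u)\ge0$ and $\tilde J(\chi_2u)\ge c\mu_0\,e(R+3)$. So, for some constant $C_1$,
\[
e(R+3)\le C_1\big(\delta+e(R)-e(R+3)\big).
\]
This means that $e(R+3)\le\lambda(\delta+e(R))$ with $\lambda=C_1/(1+C_1)<1$. Iteration gives $e(3n)\le C_1\delta+\lambda^ne(0)$, and (\ref{tail1}) follows since $e$ is nonincreasing. Finally, (\ref{tail2}) is the Sobolev inequality for $u$ cut off between the radii $R$ and $R+1$. $\square$

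\medskip

The first assertion of the next lemma is well known \cite{Li,BBGM}. We include the short proof because $b=2^*$ is allowed.

\begin{lemma}\label{compact}
Let $\|u_n\|=1$ and $J(u_n)\to c_0$, and let $z_n$ be given by Lemma \ref{tail}. Then a subsequence of $u_n(\cdot+z_n)$ converges in $H^1$ to an element of $\Gamma$. Suppose also that $(z_n)$ is bounded and that, for some $R_n\to\infty$,
\[
\int y\,\chi^2(y/R_n)|u_n|^2\to0,\qquad \lim_{L\to\infty}\limsup_{n\to\infty}\int_{L<|y|<R_n}|y||u_n|^2=0 .
\]
Then $\dist(u_n,\Gamma_0)\to0$.
\end{lemma}

\textbf{Proof.} By (\ref{tail1}) and Rellich's theorem, a subsequence of $u_n(\cdot+z_n)$ converges to some $U$ weakly in $H^1$, strongly in $L^2\cap L^\nu$, and almost everywhere. Thus $\|U\|=1$. By (\ref{Wlow}) and Fatou's lemma, $\int W(|U|)\le\liminf\int W(|u_n|)$. Since $J(U)\ge c_0$, we obtain $\limsup\|\nabla u_n\|\le\|\nabla U\|$. So the convergence is strong in $H^1$, and $U\in\Gamma$.

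If $(z_n)$ is bounded, every subsequence of $(u_n)$ has a further subsequence converging to an element of $\Gamma$. The two extra conditions show that its barycenter is $0$. $\square$

\subsection{Construction of the center}\label{sec-center}

Let $\delta<\delta_*\le|c_0|/2$, and put $\bar\delta=\delta+\eps^4$. Lemma \ref{tail}, applied to $\psi^{0,P}$, gives a point $z$ (now in the variable $x$) such that
\[
\int_{|x-z|>s}\rho\le C\big(\delta+e^{-\gamma s/\eps}\big)\qquad\text{for all }s\ge0 .
\]
We take $s=r/16$, and we also integrate against $ns^{n-1}ds$ on $[0,L]$. For $n=1,2$ this yields
\begin{equation}\label{zmom}
\int_{|x-z|>r/16}\rho\le C\bar\delta,\qquad \int\min(|x-z|,L)^n\rho\le C(\eps^n+\delta L^n).
\end{equation}

\begin{lemma}\label{exist}
If $\eps_*$ and $\delta_*$ are small, then for each $t\in I$ the function $\psi(t)$ has exactly one center $q(t)$, and $q\in C^1(I)$. Moreover $|q-z|\le C(\eps+\delta r)$, and for $n=1,2$
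\begin{equation}\label{qmom}
\int_{|x-q|>r/2}\rho\le C\bar\delta,\qquad \int\min(|x-q|,1)^n\rho\le C(\eps^n+\delta).
\end{equation}
\end{lemma}

\textbf{Proof.} For $|q-z|\le r/4$, the first bound in (\ref{zmom}) gives
\[
|\Id+DG(q)|\le\int|\Id-D\Phi(x-q)|\rho\le C\bar\delta\le\tfrac12 .
\]
The second, with $L=r$, gives $|G(z)|\le C(\eps+\delta r)\le r/32$. So $q\mapsto q+G(q)$ is a contraction of the closed ball of radius $r/4$ about $z$. Its fixed point satisfies $|q-z|\le2|G(z)|\le r/16$. It is a center, because $B(q,r/8)\supset B(z,r/16)$.

If $q'$ is any center, the balls $B(q',r/8)$ and $B(z,r/8)$ each carry more than half of the mass, so they meet. Hence $|q'-z|\le r/4$ and $q'=q$.

By (\ref{mass}), $G$ is $C^1$ in $(t,q)$. The matrix $DG(q)$ is invertible, and the second condition in Definition \ref{center} is open. The implicit function theorem and uniqueness give $q\in C^1(I)$. Finally, (\ref{qmom}) follows from (\ref{zmom}) with $L=1$ and the bound on $|q-z|$. $\square$

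\subsection{The equations of motion for small $\eps$}

\textbf{Proof of Theorem \ref{main}.} Let $q$ be the center and $w=j-P\rho$. By (\ref{kin}) and the Cauchy--Schwarz inequality, every function $f\ge0$ satisfies
\begin{equation}\label{CS}
\int f|w|\le\frac{\sqrt{2\delta}}{\theta}\Big(\int f^2\rho\Big)^{1/2}.
\end{equation}
In particular, by (\ref{qmom}) and $\theta\ge\eps$,
\begin{equation}\label{wtail}
\int_{|x-q|>r/2}|w|\le C\bar\delta/\theta\le C(\delta/\theta+\eps^3).
\end{equation}

(a) The matrix on the left of (\ref{qdot}) is within $1/2$ of the identity, and the integrand on the right vanishes on $B(q,r/2)$. So (\ref{wtail}) bounds $K=\dot q-P$. By (\ref{pdot}),
\[
H=-\int\big(\nabla V(x)-\nabla V(q)\big)\rho .
\]
Since $|\nabla V(x)-\nabla V(q)|\le C\min(|x-q|,1)$, (\ref{qmom}) gives $|H|\le C(\eps+\delta)$. If $\alpha=2$, we use $G(q)=0$ to subtract $\nabla^2V(q)\Phi(x-q)$ from the bracket. What remains is bounded by $C|x-q|^2$ on $B(q,r/2)$ and by $C$ elsewhere. Then (\ref{qmom}) gives $|H|\le C(\eps^2+\delta)$.

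(b) The first estimate follows from (\ref{qmom}). For the second, $\int w=0$ gives
\[
p-mP=\int\big(\chi^2((x-q)/r)-1\big)w ,
\]
and we apply (\ref{wtail}).

(c) We have $J(\psi^{q,P})=c_0+\delta$, so the first estimate follows from Lemma \ref{compact} by contradiction. For the second, consider any sequence of profiles $u_n=\psi^{q,P}$ with $\eps_n\to0$ and $\delta_nR_n\to0$, where $R_n=\log^2\eps_n$. The points $z_n$ of these profiles are bounded, by Lemma \ref{exist}. Also $\int y\chi^2(y/R_n)|u_n|^2=0$ by the definition of the center. By (\ref{tail1}),
\[
\int_{L<|y|<R_n}|y||u_n|^2\le C\big((1+L)e^{-\gamma L}+\delta_nR_n\big).
\]
Hence $\dist(u_n,\Gamma_0)\to0$ by Lemma \ref{compact}, which proves the claim.

(d) By (\ref{pdot}), (\ref{CS}) with $f=\min(|x-q|,1)$, and (\ref{qmom}),
\[
|\dot\delta|\le C\theta\sqrt\delta\,\big(\sqrt\delta+\eps\big).
\]
Apply Gronwall's lemma to $\sqrt{\delta+\kappa}+\eps$ and let $\kappa\downarrow0$. The statement about $I$ follows from the continuity of $\delta$. $\square$

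\medskip

\textbf{Proof of Corollary \ref{orbit}.} By (d),
\[
\sqrt{\delta(t)}\le\big(\sqrt{\delta(0)}+C\eps\theta|t|\big)e^{C\theta|t|}.
\]
As $\theta\le1$, (a) gives $|K|+|H|\le C(\delta(0)/\theta+\eps^\alpha)e^{C|t|}$. Since $\nabla V$ is Lipschitz, Gronwall's lemma applied to (\ref{newton}) concludes the proof. $\square$

\medskip

\textbf{Proof of Corollary \ref{strong}.} Here $\theta=\eps$. Identity (\ref{split}) with $\xi=P$ and $V\ge0$ gives $\delta/\eps^2+\frac12|P|^2\le M$ for all $t$. So $I=\R$, $\delta\le\eps^2M$ and $|P|\le\sqrt{2M}\le C/\eps$. By (a) and (b),
\[
|K|+|p-P|\le C\eps M,\qquad |H|\le C(\eps+\eps^2M)\le C\eps\sqrt M .
\]
The derivative of the mechanical energy is $P\cdot H+\nabla V(q)\cdot K=O(\eps M)$. The last assertion follows from Gronwall's lemma. $\square$

\section{Singular and unbounded potentials}

The total momentum is no longer useful when the wave can reach a singularity of $V$. We localize around the classical orbit instead, and use Lemma \ref{tail} to control the stress at the edge of the cutoff.

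\medskip

\textbf{Proof of Theorem \ref{local}.} Constants may depend on $V$, $\ell$, $T$ and the orbit. Put $D=h\nabla-i\fp$, $w=j-\fp\rho$, $\cE=\cE(\psi,\fp)$, and
\[
\zeta=\chi^2\Big(\frac{x-\fq}{\ell}\Big),\qquad \sigma=\zeta|x-\fq|^2+1-\zeta .
\]
The weight $\sigma$ is comparable to $\min(|x-\fq|^2,1)$, and $|\nabla\sigma|^2\le C\sigma$. Define
\[
S=\int\sigma\rho,\qquad X=\int\zeta\,(x-\fq)\rho,\qquad Y=\int\zeta w,\qquad \cG=S+\cE+\eps^2 .
\]
By (\ref{kin}), $\int\sqrt\sigma\,|w|\le\sqrt{2S\cE}$. For $\|f\|_{C^2}\le1$ we have
\[
|f-f(\fq)-\zeta\,\nabla f(\fq)\cdot(x-\fq)|\le C\sigma,\qquad |f-\zeta f(\fq)|\le C\sqrt\sigma .
\]
These bounds give the second inequality below. The first follows by testing with $\sigma$, $\zeta(x-\fq)$ and $\zeta$:
\begin{equation}\label{equiv}
c\,(S+|X|+|Y|)\le d\le C(S+|X|+|Y|+\cE).
\end{equation}

\emph{Step 1: the stress away from the orbit.} Fix $s_*>0$ so small that $S\le s_*$ implies $\int_{|x-\fq|>\ell/8}\rho<\mu_0$. We work on the largest interval $[0,T']\subset[0,T]$ on which
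\begin{equation}\label{boot}
S\le s_*,\qquad \theta^2\cE\le|c_0|/2 .
\end{equation}
For small $\eta_*$ these inequalities are strict at $t=0$, and $\eps\le\ell/24$. Apply Lemma \ref{tail} to $\psi^{\fq,\fp}$. In the variable $x$, the ball $B(z,\eps)$ carries mass at least $\mu_0$, so it meets $B(\fq,\ell/8)$. Thus $|z-\fq|\le\ell/6$. Rescaling (\ref{tail1}) and (\ref{tail2}), and using $\theta\ge\eps$, we get
\begin{equation}\label{stress}
\int_{|x-\fq|>\ell/4}\big(|D\psi|^2+h^2|\Pi_\eps(|\psi|)|\big)\le C\big(\cE+\theta^{-2}e^{-c/\eps}\big)\le C(\cE+\eps^2).
\end{equation}

\emph{Step 2: the moments.} By (\ref{mass}) and conservation of mass,
\[
\dot S=\int\nabla\sigma\cdot w,\qquad \dot X=Y+\int(x-\fq)\,\nabla\zeta\cdot w .
\]
In (\ref{mom}) with $\phi=\zeta$ we substitute $h\nabla\psi=D\psi+i\fp\psi$, and then subtract $\frac{d}{dt}\big(\fp\int\zeta\rho\big)$. This gives
\begin{align*}
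\dot Y={}&-\int\zeta\big(\nabla V-\nabla V(\fq)\big)\rho\\
&+\int\Big(\re\big((\nabla\zeta\cdot\overline{D\psi})D\psi\big)+h^2\Pi_\eps(|\psi|)\nabla\zeta-\tfrac{h^2}{4}\rho\nabla\Delta\zeta\Big).
\end{align*}
The derivatives of $\zeta$ vanish on $B(\fq,\ell/2)$. By Taylor's formula and (\ref{stress}),
\begin{equation}\label{lin}
\dot S=O(\cG),\qquad \dot X=Y+O(\cG),\qquad \dot Y=-\nabla^2V(\fq)X+O(\cG).
\end{equation}
Put $Z=\fp\cdot Y+\nabla V(\fq)\cdot X$. When we differentiate $Z$, the terms linear in $X$ and $Y$ cancel. So $\dot Z=O(\cG)$.

\emph{Step 3: the energy.} Identity (\ref{split}) with $\xi=\fp$ gives
\[
E-\theta^{-2}c_0-\tfrac12|\fp|^2-V(\fq)=\cE+Z+\int(1-\zeta)V\rho+O\big(S+\sqrt{S\cE}\big).
\]
The left side is constant in time. Evaluating the right side at $t=0$ shows that this constant is at most $C\eta$. We claim that
\[
\int(1-\zeta)V_-\,\rho\le\tfrac14\cE+C(S+\eps^2).
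\]
This is clear if $V$ is bounded below. Otherwise $h=1$, and the Sobolev inequality gives $\int V_-|f|^2\le\kappa\|\nabla f\|^2+C_\kappa\|f\|^2$ for every $\kappa>0$. Take for $f$ the function $e^{-i\fp\cdot x}\psi$ times a cutoff that vanishes on $B(\fq,\ell/4)$ and equals $1$ outside $B(\fq,\ell/2)$. The claim follows from (\ref{stress}) for small $\kappa$.

We conclude that $\cE\le C(\eta+S+|Z|)$. Since $S(0)+|Z(0)|\le C\eta$, Step 2 gives
\[
\cG(t)\le C\eta+C\int_0^t\cG .
\]
So $\cG\le C\eta$ on $[0,T']$, with $C$ independent of $T'$. For small $\eta_*$ the inequalities (\ref{boot}) remain strict, and hence $T'=T$. Now (\ref{lin}) and Gronwall's lemma give $|X|+|Y|\le C\eta$. By (\ref{equiv}), $d\le C\eta$.

\emph{Step 4: the profile.} Let $\eta=O(\eps^2)$ and $u=\psi^{\fq,\fp}$. Then, uniformly in $t$,
\begin{gather*}
J(u)-c_0=\theta^2\cE=O(\eps^4/h^2),\qquad \int_{|y|<\ell/\eps}|y|^2|u|^2\le CS/\eps^2\le C,\\
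\int y\,\chi^2(\eps y/\ell)|u|^2=X/\eps=O(\eps).
\end{gather*}
By the second estimate and Step 1, the point $z$ of the profile $u$ stays bounded. Lemma \ref{compact}, with $R_n=\ell/\eps_n$, applies along every sequence of parameters and times with $\eps_n^2/h_n\to0$. $\square$

\section{Optimality of the rate}

We place a small, fast wave packet inside the ball occupied by the soliton. The packet leaves and takes momentum with it. The work is to show that this momentum does not come back before $t=1$.

\medskip

\textbf{Proof of Theorem \ref{sharp}.} Let $k\ge16$ be a large number, fixed at the end. Constants $C$ do not depend on $k$, and $\eps$ is small depending on $k$. Put
\[
\mu=\eps^2M/k^2,\qquad R=\log^2\eps,\qquad L=R/4 ,
\]
so that $\eps^4\le\mu\le\eps$. The function $u(s,y)=\eps^{N/2}\psi(\eps^2s,\eps y)$ solves (\ref{nse}) with $\eps=h=1$. In this proof $\rho$ and $j$ refer to $u$, and $0\le s\le\eps^{-2}$.

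\emph{Step 1: the datum.} Fix a real $U\in\Gamma$ and a real $f\in C_c^\infty(B(0,1))$ with $\|f\|=1$. Let $\tilde U$ be $\chi(4y/L)U$ normalized in $L^2$. By (\ref{tail1}), $\|\tilde U-U\|_{H^1}\le\eps^4$. Take
\[
u(0,y)=\sqrt{1-\mu}\;\tilde U(y)+\sqrt\mu\,e^{iky_1}f(y-Le_1).
\]
The two supports are disjoint. So $\|u\|=1$, $\eps P=\int j=\mu ke_1$, and for large $k$
\begin{equation}\label{en}
J(u)-c_0\le\tfrac12\mu k^2+C\mu\le\mu k^2=\eps^2M .
\end{equation}
Thus Corollary \ref{strong} applies. Let $Q(s)=q(\eps^2s)/\eps$, and let $z(s)$ be the point given by Lemma \ref{tail} for $u(s)$. By Corollary \ref{strong} and Lemma \ref{exist},
\[
|Q'|\le C\mu k^2\le1,\qquad |Q-z|\le C,\qquad |Q(0)|\le C .
\]
The datum is supported in $B(Q(0),R/2)$. Hence $\Psi(0)=\psi(0)$ and $p(0)=P$.

Put $\tau=s+L/k$, $v=y_1/\tau$ and $\Omega=\{y:v>k/4\}$. Since $|z|\le C+s\le k\tau/16$, the set $\mathcal T=\{|y-z|>L/8\}$ contains $\Omega$. It also contains the complement of $B(Q,R/2)$. By Lemma \ref{tail} and (\ref{en}),
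\begin{equation}\label{rough}
\int_{\mathcal T}\rho\le C\mu k^2,\qquad \int_{\mathcal T}|\Pi(|u|)|\le C(\mu k^2)^{a/2}.
\end{equation}

\emph{Step 2: an almost monotone quantity.} Let $g$ be the convolution of $(\lambda-k/2)_+$ with an even mollifier supported in $[-k/4,k/4]$. Then $g$ is smooth and convex, $g(\lambda)=0$ for $\lambda\le k/4$, and $g(\lambda)=\lambda-k/2$ for $\lambda\ge3k/4$. In between, $g$ lies below the chord $(\lambda-k/4)/2$. It follows that
\begin{equation}\label{g}
0\le g(\lambda)\le\lambda_+,\qquad k\,g(\lambda)\le\lambda^2/2\qquad\text{for all }\lambda\in\R .
\end{equation}
Define
\[
A(s)=\int\big(g'(v)(j_1-v\rho)+g(v)\rho\big)\,dy .
\]
Then $A(0)=\mu k/2$. By (\ref{mass}) and (\ref{mom}),
\[
A'=\frac1\tau\int g''(v)\big(|\partial_1u-ivu|^2+\Pi(|u|)\big)-\frac1{4\tau^3}\int g''''(v)\rho .
\]
By convexity and (\ref{rough}), $A'\ge-C_k(\mu^{a/2}\tau^{-1}+\mu\tau^{-3})$. Recall that $a>2$, $\mu\le\eps$ and $L\to\infty$. Integrating, we obtain
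\[
A(s)\ge\tfrac12\mu k-C_k\big(\mu^{a/2}|\log\eps|+\mu L^{-2}\big)\ge\tfrac12\mu k-\mu/k .
\]

\emph{Step 3: the momentum of the packet.} Let $\xi=j/\rho$. By convexity, $g'(v)(\xi_1-v)+g(v)\le g(\xi_1)$, and the left side vanishes outside $\Omega$. So
\begin{equation}\label{low}
\int_\Omega g(\xi_1)\rho\ge\tfrac12\mu k-\mu/k .
\end{equation}
Subtract $k$ times this inequality from the first inequality in (\ref{en}), and use (\ref{polar}):
\begin{equation}\label{three}
\big(J(|u|)-c_0\big)+\frac12\int_{\Omega^c}|\xi|^2\rho+\int_\Omega\Big(\frac12|\xi|^2-kg(\xi_1)\Big)\rho\le C\mu .
\end{equation}
By (\ref{g}), each of the three terms is nonnegative. Lemma \ref{tail}, applied to $|u|$ with the same $z$, now improves (\ref{rough}) to
\begin{equation}\label{fine}
\int_{\mathcal T}\rho\le C\mu .
\end{equation}
Where $\xi_1<0$ we have $g(\xi_1)=0$. So (\ref{three}), (\ref{fine}) and the Cauchy--Schwarz inequality give $\int_{\Omega\cap\{\xi_1<0\}}|j|\le C\mu$. With (\ref{g}) and (\ref{low}), this yields $\int_\Omega j_1\ge\frac12\mu k-C\mu$. Since the total momentum is $\mu ke_1$,
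\[
\int_{\Omega^c}j_1\le\tfrac12\mu k+C\mu .
\]

\emph{Step 4: the velocity of the soliton.} For $s\ge R$ we have $B(Q,R)\subset\Omega^c$. Write $B=D\Phi(\eps(y-Q))-\Id$. This matrix is bounded and vanishes outside $\mathcal T$. Identity (\ref{Gdot}) becomes
\[
Q'-\int_{\Omega^c}j=\int_{\Omega^c}Bj-\Big(\int B\rho\Big)Q' .
\]
The right side is at most $C\mu$ in norm, by (\ref{three}) and (\ref{fine}). We now fix $k$ so large that
\[
Q_1'\le\tfrac12\mu k+C\mu\le\tfrac58\mu k\qquad\text{for }s\ge R .
\]
For $s\le R$ we use $|Q'|\le C\mu k^2$. Returning to the original variables, for small $\eps$,
\[
q_1(1)-q_1(0)\le\frac58\frac{\mu k}{\eps}+C\eps\mu k^2R\le\frac34\frac{\mu k}{\eps}.
\]
Since $P_1=\mu k/\eps=\eps M/k$, the theorem holds with $c=1/(4k)$. $\square$

\end{document}
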